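# Stable rank and the cohomology of the maximal ideal space

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

*We show that the Bass stable rank of a commutative complex Banach algebra $A$, when finite, is determined by the Čech cohomology of the maximal ideal space relative to its $A$-convex subsets. This extends Vaserstein's formula for $C(X)$. We also show that the cohomology of the maximal ideal space, with arbitrary local coefficients, vanishes from degree $2\operatorname{tsr}A$ on. In particular, if $A$ has dense invertible group then its maximal ideal space has the cohomological vanishing properties of a one-dimensional space, and its finitely generated projective modules of constant rank are free.* [MSC: 46J05, 46J10, 19B10, 55M10]

## Introduction

In this paper $A$ is a commutative, unital, complex Banach algebra with maximal ideal space $X$. We write $\operatorname{bsr}A$ and $\operatorname{tsr}A$ for its Bass and topological stable ranks, so that $\operatorname{tsr}A=1$ means that the invertible group $G(A)$ is dense. Vaserstein [24] and Rieffel [20] proved that
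$$\operatorname{bsr}C(X)=\operatorname{tsr}C(X)=\lfloor \tfrac12\dim X\rfloor+1 .$$
Our subject is what remains of this formula for general $A$.

Dawson and Feinstein ([10], Section 3) conjectured that if $G(A)$ is dense then $\dim X\le1$. More generally, Corach and Suárez asked how $\operatorname{tsr}A$ compares with $\operatorname{tsr}C(X)$ ([8]; see also [18], Section 6). Theorem 1.7 of [10] excludes locally connected subspaces of dimension at least two when $H^1(X,\mathbb Z)=0$, and Izzo [15] showed that $X$ never contains a 2-cell when $G(A)$ is dense. The companion conjecture in [10], that the Šilov boundary is all of $X$, was refuted in [9].

For the Bass stable rank there is the inequality $\operatorname{bsr}A\le\operatorname{bsr}C(X)$ of [4], but the gap can be large. The algebra of the $N$-dimensional polydisc has Bass stable rank only $\lfloor N/2\rfloor+1$ ([7]).

We replace $\dim X$ by the largest degree, $d=d(A)$, in which a Čech group $H^n(X,F;\mathbb Z)$ is non-zero for some $A$-convex set $F$. Our main result (Theorem 3.1) is that, whenever $\operatorname{bsr}A$ is finite,
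$$\lceil d/2\rceil\ \le\ \operatorname{bsr}A\ \le\ \lfloor d/2\rfloor+1 .$$
This determines $\operatorname{bsr}A$ when $d$ is odd. When $d$ is even both values occur, and a single cohomological condition on zero sets decides between them.

For the topological stable rank we prove (Theorem 3.3) that
$$d\le 2\operatorname{tsr}A-1 .$$
It follows that the cohomology of $X$, with any local coefficients, vanishes in all the degrees in which the inequality $\operatorname{tsr}C(X)\le\operatorname{tsr}A$ would force it to vanish. Thus the conjecture of Dawson and Feinstein holds at the level of cohomology, as does its analogue for every rank. We make no assertion about the covering dimension itself. None of these results assumes that $X$ is metrizable or finite-dimensional. As consequences we obtain a bound for the shape dimension of $X$, and a form of Serre's splitting theorem in which the stable rank takes the place of dimension.

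The closest earlier work is by Corach, Larotonda and Suárez. They expressed $\operatorname{bsr}A$ through an extension problem for maps from zero sets into spheres ([6]). They brought Runge-type approximation into the subject ([7]). They also obtained a range of connectivity for spaces of unimodular tuples ([4], [5]), of which Proposition 2.2 is a relative version. For finite-dimensional $X$, the vanishing of the absolute groups $H^n(X,\mathbb Z)$ for $n>2\operatorname{bsr}A$ can be deduced from that range and Hopf's theorem. Suárez [21] proved that $H^2(X,\mathbb Z)=0$ for $A=H^\infty$.

We add two ingredients. One is a localisation argument at the Šilov boundary. The other is the use of the fibrations of James and Toda, which allows finiteness of the stable rank to do the work usually done by finiteness of the dimension.

## 1. Notation, Preliminary Examples and Results

We regard elements of $A$ as functions on $X$, and write $Z(b)$ for the zero set of $b$. The set of *unimodular* $n$-tuples, those with no common zero, is denoted by $U_n(A)$.

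A unimodular tuple $(a,b)\in A^n\times A$ is *reducible* if $a+tb\in U_n(A)$ for some $t\in A^n$. We have $\operatorname{bsr}A\le n$ when every such tuple is reducible, and then the same holds for all larger $n$ ([24]). We have $\operatorname{tsr}A\le n$ when $U_n(A)$ is dense in $A^n$. Always $\operatorname{bsr}A\le\operatorname{tsr}A$ ([20]).

Maps are continuous. Cohomology is Čech cohomology, with integer coefficients unless others are shown. We use the following standard facts freely (see [2] and [16]).

- Cohomology with locally constant coefficients takes inverse limits of compact pairs to direct limits. So do homotopy classes of maps into a CW complex.
- A map from a closed subset of a compact space into a CW complex extends to a neighbourhood, and the homotopy extension theorem holds for such maps.

The pointed space $X/F$ means $X_+$, that is, $X$ with a disjoint base point, when $F$ is empty.

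**DEFINITION 1.1.** A closed set $F\subseteq X$ is *convex* (that is, $A$-convex) if for each $x\notin F$ there is $a\in A$ with $|a(x)|>\sup_F|a|$. The empty set counts as convex. Put
$$d(A)=\sup\{n: H^n(X,F)\neq0\text{ for some convex }F\}.$$

Intersections of convex sets are convex, and so are the sets $\{|a|\le r\}$. In particular zero sets are convex, and every point has a base of convex neighbourhoods.

**EXAMPLE 1.2.** Clearly $d(A)\le\dim X$. If $X$ is a closed $n$-manifold then $d(A)=n$, whatever the algebra. For $A=C(X)$, the number $d(A)$ is the integral cohomological dimension of $X$. By Alexandroff's theorem this equals $\dim X$ when the latter is finite.

For the algebra of the closed polydisc in $\mathbb C^N$, $N\geq 2$, we have $d(A)=N$. Indeed, polynomially convex sets in $\mathbb C^N$ have no cohomology in degrees $N$ and above ([1]), while $Z(z_1\cdots z_N-\frac12)$ has the homotopy type of an $(N-1)$-torus. □

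We shall need the following form of the Oka principle; compare [22]. Put $e=(1,0,\dots,0)\in\mathbb C^n$ and $\Pi=\{z\in\mathbb C^n:\operatorname{Re}z_1>0\}$.

**LEMMA 1.3.** *Let $F$ be convex.*

(i) *Every map $F\to\mathbb C^n\setminus\{0\}$ is homotopic to the restriction of an element of $A^n$ with no common zero on $F$.*

(ii) *Every map $(X,F)\to(\mathbb C^n\setminus\{0\},e)$ is homotopic, as a map into the pair $(\mathbb C^n\setminus\{0\},\Pi)$, to an element of $U_n(A)$.*

*Proof.* For a finite tuple $b$ in $A$, let $K_b$ and $L_b$ be the polynomial hulls of $b(X)$ and $b(F)$. A point of $\varprojlim K_b$ respects all polynomial relations among elements of $A$, and so is a character. Since $F$ is convex, it follows that $(X,F)=\varprojlim(K_b,L_b)$.

The map in (ii) is therefore homotopic to $\psi\circ b$ for some $b$. We may take $\psi$ to be defined on a Stein neighbourhood of $K_b$ and equal to $e$ near $L_b$. The manifold $\mathbb C^n\setminus\{0\}$ is complex homogeneous. By Grauert's theorem ([12], Chapter 5), $\psi$ is homotopic to a holomorphic map, through maps which stay close to $e$ on $L_b$. By the Oka–Weil theorem we may approximate the holomorphic map on $K_b$ by a polynomial map $q$. Then $q(b)$ is the required tuple.

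For (i), argue in the same way on a neighbourhood of $L_b$. □

Corach and Suárez [6] proved that a unimodular tuple $(a,b)\in A^k\times A$ is reducible if and only if $a|_{Z(b)}$ extends to a map $X\to\mathbb C^k\setminus\{0\}$. With Lemma 1.3(i) this gives their criterion:

**PROPOSITION 1.4.** *We have $\operatorname{bsr}A\le k$ if and only if, for every $b\in A$, every map $Z(b)\to S^{2k-1}$ extends over $X$. In particular $\operatorname{bsr}A$ is finite if $\dim X$ is.*

All our local-to-global arguments rest on the next observation.

**LEMMA 1.5.** *Let $F\subsetneq E$ be convex sets and let $\mathcal U$ be an open cover of $E$. Then $E=E'\cup V$, where $E'$ and $V$ are convex, $F\subseteq E'\subsetneq E$, and $V$ lies in a member of $\mathcal U$.*

*Proof.* The Šilov boundary of the uniform closure of $A|_E$ is not contained in $F$, because $F$ is convex and $F\ne E$. Choose a point of this boundary outside $F$. Choose a convex neighbourhood $N$ of the point such that $N$ misses $F$ and $N\cap E$ lies in a member of $\mathcal U$.

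There is $a\in A$ with $\sup_E|a|>1$ and $|a|\le1$ on $E\setminus N$. Take $E'=E\cap\{|a|\le1\}$ and $V=E\cap N$. □

**PROPOSITION 1.6.** *Let $F$ be convex and let $\mathcal L$ be a locally constant sheaf of abelian groups on $X$. Then $H^n(X,F;\mathcal L)=0$ for all $n>d(A)$.*

*Proof.* Let $V'\subseteq V$ be convex. The exact sequence of the triple $(X,V,V')$ shows that $H^n(V,V')=0$ for all $n>d(A)$. By the universal coefficient theorem the same holds with any constant coefficients.

Suppose that $0\neq\alpha\in H^n(X,F;\mathcal L)$, where $n>d(A)$. By continuity and Zorn's lemma there is a minimal convex set $E\supseteq F$ such that $\alpha$ has non-zero restriction to $(E,F)$. Clearly $E\ne F$. Write $E=E'\cup V$ as in Lemma 1.5, with $\mathcal L$ constant on $V$.

By minimality $\alpha$ vanishes on $(E',F)$. So its restriction to $(E,F)$ comes from
$$H^n(E,E';\mathcal L)\cong H^n(V,V\cap E';\mathcal L)=0,$$
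which is a contradiction. □

**DEFINITION 1.7.** A non-empty space $L$ of CW homotopy type is *admissible* if every map from a convex set into $L$ extends, up to homotopy, over $X$.

Compactness shows that weak products of admissible spaces are admissible, and so are mapping telescopes of sequences of admissible spaces.

If $[X/F,M]=0$ for every convex $F$, then the loop space $\Omega M$ is admissible. To see this, regard a map $F\to\Omega M$ as a homotopy. Extend it to a homotopy on $X$ starting from the constant map. Then follow this by a null-homotopy, relative to $F$, of the final map.

**LEMMA 1.8.** *Let $F\subseteq E$ be convex, and consider a locally trivial bundle over $E$ whose fibre is an admissible CW complex. Every section over $F$ extends to a section over $E$.*

*Proof.* Suppose that a section $s$ over $F$ does not extend. A section over a closed set always extends to a neighbourhood of that set. So by Zorn's lemma we may replace $E$ by a minimal convex set containing $F$ over which $s$ does not extend.

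Write $E=E'\cup V$ as in Lemma 1.5, with the bundle trivial over $V$. By minimality $s$ extends over $E'$. Over the convex set $E'\cap V$ this extension is a map into the fibre, and so it extends over $V$. The two sections together extend $s$ over $E$, a contradiction. □

A map $L\to M$ of connected spaces of CW homotopy type can be replaced, up to homotopy, by a fibre bundle with CW fibre. (Take the realisation of a minimal fibration; see [13].) We always make this replacement.

If the fibre is admissible, Lemma 1.8 gives the following *lifting property*: for convex sets $F\subseteq E$ and a map $E\to M$, every lift to $L$ over $F$ extends to a lift over $E$. In particular, if the fibre and $M$ are both admissible then so is $L$.

## 2. Maps into Spheres

We first obtain the information which comes directly from reducibility. Let $I=[0,1]$. The algebra $C(I,A)$ has maximal ideal space $X\times I$.

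**LEMMA 2.1.** $\operatorname{bsr}C(I,A)\le\operatorname{bsr}A+1$.

*Proof.* Let $\operatorname{bsr}A=k<\infty$ and $n=k+1$. For a unimodular tuple $(a,b)\in A^n\times A$ put
$$R(a,b)=\{t\in A^n: a+tb\in U_n(A)\}.$$
This set is non-empty. We claim that it is path connected.

By a translation we may assume that $a\in U_n(A)$. Since $n>\operatorname{bsr}A$, we have $a=ge$ for some $g\in GL_n(A)$. As $R(ge,b)=gR(e,b)$, we may assume that $a=e$. Let $t\in R(e,b)$, so that
$$(1+t_1b,\ t_2b,\ \dots,\ t_nb)$$
is unimodular. We join $t$ to $0$ by four line segments in $R(e,b)$.

1. Add multiples of $t_n$ to $t_1,\dots,t_k$ so that the first $k$ entries of the tuple become unimodular. This is possible because $\operatorname{bsr}A=k$.
2. Move $t_n$ to $1$.
3. The last entry is now $b$, so we can move $t_1,\dots,t_k$ to $0$.
4. Move $t_n$ to $0$.

This proves the claim.

Now let $(a,b)$ be a unimodular $(n+1)$-tuple in $C(I,A)$. The set $\{(s,t):t\in R(a(s),b(s))\}$ is open in $I\times A^n$ and has non-empty, path connected fibres over $I$. Partition $I$ into intervals over each of which there is a constant section. At each point of the partition, join the two constants by a path in the fibre, traversed over a sufficiently short interval. This gives a continuous section $t$, and $a+tb$ is unimodular. □

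**PROPOSITION 2.2.** *Let $\operatorname{bsr}A\le k$ and let $F$ be convex. Then*
$$[\Sigma^i(X/F),S^{2j-1}]=0\qquad\text{whenever } i\ge0 \text{ and } j\ge k+i+1 .$$

*Proof.* The algebra $B=C(I^i,A)$ has Bass stable rank at most $k+i$, by Lemma 2.1. The set
$$F'=(F\times I^i)\cup(X\times\partial I^i)$$
is $B$-convex, as one sees by multiplying elements of $A$ by functions on $I^i$ which vanish on $\partial I^i$. Moreover $(X\times I^i)/F'=\Sigma^i(X/F)$. So it is enough to treat the case $i=0$.

The pair $(\mathbb C^j\setminus\{0\},\Pi)$ is homotopy equivalent to $(S^{2j-1},e)$. By Lemma 1.3(ii), a given class is represented by some $(a_1,a')\in U_j(A)$ with $\operatorname{Re}a_1>0$ on $F$. Since $j-1\ge k$, there is $t\in A^{j-1}$ such that $a''=a'+ta_1$ is unimodular. The line segments
$$(a_1,a')\ \to\ (a_1,a'')\ \to\ (1,a'')\ \to\ (1,0)$$
lie in $U_j(A)$, and every tuple on them maps $F$ into $\Pi$. □

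In this proposition one suspension costs two dimensions of the sphere, so it does not by itself give a statement about stable homotopy classes. We make up the loss by using the fibre of the double suspension.

Put $T_{m,l}=\Omega^lS^{2m-1}$, and call $n=2m-1-l$ the *level* of this space. We only consider levels $n\ge2$. The double suspension
$$E^2:T_{m,l}\to T_{m+1,l+2}$$
preserves the level. Its homotopy fibre is $\Omega^lW_m$, where $W_m$ is the homotopy fibre of $S^{2m-1}\to\Omega^2S^{2m+1}$. By the theorems of Freudenthal and Serre, $W_m$ is $(4m-4)$-connected and has finite homotopy groups.

After localisation at a prime $p$ there are fibrations, due to James for $p=2$ and to Toda for odd $p$ ([23]; see also [17]),
$$S^{2m-1}\to\Omega J\to\Omega S^{2mp-1},\qquad J\to\Omega S^{2m+1}\to\Omega S^{2mp+1}.$$
Here $J$ is the $(p-1)$st stage of the James construction on $S^{2m}$, and the composite $S^{2m-1}\to\Omega J\to\Omega^2S^{2m+1}$ is the double suspension. Taking the fibres of these two maps and of their composite, and looping $l$ times, we obtain a $p$-local fibration
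$$T_{mp,\,l+2}\ \to\ \Omega^lW_m\ \to\ T_{mp+1,\,l+3}.\tag{1}$$

Call a level $n\ge2$ *good* if $\Omega^lW_m$ is admissible whenever $2m-1-l=n$. At a good level every iterated double suspension $T_{m,l}\to T_{m+r,l+2r}$ has the lifting property.

**LEMMA 2.3.** *A level $n\ge 2$ is good in each of the following cases:*

(i) *$n\ge\operatorname{bsr}A+1$;*

(ii) *all the spaces $T_{m,l}$ of level greater than $n$ are admissible.*

*Proof.* Let $2m-1-l=n$. The space $\Omega^lW_m$ is simply connected and has finite homotopy groups. It is therefore equivalent to the weak product of its localisations at the primes. The localisation of any $T_{m',l'}$ is a mapping telescope of copies of $T_{m',l'}$. So it is enough to show that, for each $p$, the two outer spaces in (1) are admissible before localisation.

In case (i), put $k=\operatorname{bsr}A$. Then $mp\ge 2m=n+l+1\ge k+l+2$. By Proposition 2.2, for every convex $F$,
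$$[X/F,T_{mp,\,l+1}]=0\quad\text{and}\quad[X/F,T_{mp+1,\,l+2}]=0 .$$
Hence the loop spaces of these two targets are admissible, as required.

In case (ii), note that both outer spaces have level at least $4m-3-l=2n+l-1$, which is greater than $n$. □

For a pointed compact space $Y$, let
$$\pi_s^n(Y)=\varinjlim_i\,[\Sigma^iY,S^{n+i}].$$
These groups form a reduced cohomology theory. For any $(m,l)$ of level $n$, we have $\pi^n_s(Y)=\varinjlim_r[Y,T_{m+r,l+2r}]$. The following is a form of the Hurewicz theorem.

**LEMMA 2.4.** *Suppose that $\pi_s^q(Y)=0$ for all $q>n$. Then the natural map $\pi_s^q(Y)\to\tilde H^q(Y)$ is bijective for $q\ge n$ and surjective for $q=n-1$.*

*Proof.* Write $\{Y,C\}$ for the group of stable maps from $Y$ to a finite spectrum $C$. Induction on the number of cells shows that $\{Y,C\}=0$ if all the cells of $C$ have dimension greater than $n$.

The integral Eilenberg–Mac Lane spectrum is an increasing union of finite spectra $H_r$. Each $H_r$ has one $0$-cell, and the quotient $C_r$ by this cell has cells only in dimensions $2$ and above. As $Y$ is compact, $\tilde H^q(Y)=\varinjlim_r\{Y,\Sigma^qH_r\}$. In the exact sequence
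$$\{Y,\Sigma^{q-1}C_r\}\to\pi_s^q(Y)\to\{Y,\Sigma^qH_r\}\to\{Y,\Sigma^qC_r\},$$
the first group vanishes for $q\ge n$ and the last vanishes for $q\ge n-1$. □

**THEOREM 2.5.** *Let $\operatorname{bsr}A\le k$. Then $\pi_s^n(X/F)=0$ for all $n>2k$ and all convex $F$. In particular $d(A)\le2k$.*

*Proof.* Let $n>2k$. Choose $(m,l)$ of level $n$ with $l\in\{0,1\}$. In either case $m\ge k+l+1$.

An element of $\pi_s^n(X/F)$ is represented by a map $X\to T_{m+r,l+2r}$ which sends $F$ to the base point. The level $n$ is good, by Lemma 2.3(i). So this map lifts to a map $X\to T_{m,l}$ which sends $F$ to the base point. The lift is null-homotopic relative to $F$, by Proposition 2.2.

The last assertion follows from Lemma 2.4. □

We now go in the other direction, from cohomology back to spheres.

**PROPOSITION 2.6.** *Suppose that $\operatorname{bsr}A<\infty$, and put $d=d(A)$. Then:*

(i) *$\pi_s^n(X/F)=0$ for all $n>d$ and all convex $F$;*

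(ii) *every $T_{m,l}$ of level at least $\max(d,2)$ is admissible;*

(iii) *every level $n\ge\max(d-1,2)$ is good.*

*Proof.* Part (i) follows from Theorem 2.5 and Lemma 2.4, by downward induction on $n$.

Let $n\ge\max(d,2)$ be a good level, and let $T_{m,l}$ have level $n$. Let $\theta:F\to T_{m,l}$ be a map on a convex set. Since $\pi_s^{n+1}(X/F)=0$, the class of $\theta$ in $\pi_s^n(F_+)$ extends over $X$. This means that, for some $r$, the composite of $\theta$ with $T_{m,l}\to T_{m+r,l+2r}$ extends over $X$. By the lifting property, $\theta$ itself extends. So all the spaces of level $n$ are admissible.

All large levels are good, by Lemma 2.3(i). Parts (ii) and (iii) now follow from Lemma 2.3(ii), by downward induction. □

Let $\iota$ denote a generator of $H^{2k-1}(S^{2k-1})$.

**COROLLARY 2.7.** *Suppose that $\operatorname{bsr}A<\infty$ and $d(A)\le2k$, where $k\ge1$. Let $F$ be convex. Then:*

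(i) *every class in $H^{2k-1}(F)$ has the form $\theta^*\iota$ for some map $\theta:F\to S^{2k-1}$;*

(ii) *a map $\theta:F\to S^{2k-1}$ extends over $X$ if and only if the class $\theta^*\iota$ does.*

*Proof.* For $k=1$ both statements hold because $H^1(\,\cdot\,)=[\,\cdot\,,S^1]$. Let $k\ge2$. Then the level $2k-1$ is good, by Proposition 2.6(iii).

(i) By Proposition 2.6(i) and the exact sequence of the pair $(X,F)$, we have $\pi_s^q(F_+)=0$ for $q>2k$. By Lemma 2.4, a class in $H^{2k-1}(F)$ comes from a map $F\to T_{k+r,2r}$ for some $r$. This map lifts to $T_{k,0}=S^{2k-1}$.

(ii) Suppose that $\theta^*\iota$ extends. By Lemma 2.4 we have $\pi_s^{2k}(X/F)\cong H^{2k}(X,F)$. Under this isomorphism the coboundary of the stable class of $\theta$ corresponds to the coboundary of $\theta^*\iota$, which is zero. So the stable class of $\theta$ extends over $X$. By the lifting property, so does $\theta$. The converse is clear. □

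## 3. Stable Rank and Cohomology

**THEOREM 3.1.** *Let $A$ be a commutative unital Banach algebra and let $k\ge1$. Then $\operatorname{bsr}A\le k$ if and only if the following three conditions hold:*

(i) *$\operatorname{bsr}A<\infty$;*

(ii) *$d(A)\le2k$;*

(iii) *the restriction $H^{2k-1}(X)\to H^{2k-1}(Z(b))$ is surjective for every $b\in A$.*

*Consequently, if $\operatorname{bsr}A<\infty$ (for example if $\dim X<\infty$), then*
$$\lceil d(A)/2\rceil\le\operatorname{bsr}A\le\lfloor d(A)/2\rfloor+1 .$$

*Proof.* Suppose that $\operatorname{bsr}A\le k$. Then (ii) is Theorem 2.5, and (iii) follows from Corollary 2.7(i) and Proposition 1.4.

Conversely, suppose that (i)–(iii) hold. By Corollary 2.7(ii), every map $Z(b)\to S^{2k-1}$ extends over $X$. So $\operatorname{bsr}A\le k$, by Proposition 1.4.

The lower bound is (ii). For the upper bound take $k=\lfloor d(A)/2\rfloor+1$. Then $2k>d(A)$, so $H^{2k}(X,Z(b))=0$ for every $b$, and (iii) holds. □

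Condition (i) cannot be dropped. Dranishnikov [11] constructed an infinite-dimensional compactum $X$ of finite integral cohomological dimension. For this space $d(C(X))$ is finite and $\operatorname{bsr}C(X)$ is infinite.

Applied to Example 1.2, the theorem recovers Vaserstein's formula in finite dimensions and the stable ranks of the polydisc algebras. It also shows that every algebra whose maximal ideal space is a closed $2k$-manifold has Bass stable rank $k$ or $k+1$. The value $k+1$ is taken by $C(X)$. The next example takes the value $k$.

**EXAMPLE 3.2.** Let $J$ be an arc of positive area in the Riemann sphere $S^2$, and put $D=S^2\setminus J$. The continuous functions on $S^2$ which are holomorphic on $D$ form a uniform algebra with maximal ideal space $S^2$ ([14], Chapter II). Let $A$ be the uniform algebra on $X=(S^2)^k$ generated by a copy of this algebra in each variable. Its maximal ideal space is $X$, so $d(A)=2k$.

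Let $0\ne b\in A$. The set $D^k\setminus Z(b)$ is connected and dense in $X$, so $X\setminus Z(b)$ is connected. Therefore $H^{2k}(X,Z(b))\to H^{2k}(X)$ is an isomorphism, and condition (iii) follows. Hence $\operatorname{bsr}A=k$, although $H^{2k}(X)\neq0$. □

For the topological stable rank we gain one degree. The result is sharp, as $C(S^{2k-1})$ shows.

**THEOREM 3.3.** *For every commutative unital Banach algebra, $d(A)\le2\operatorname{tsr}A-1$. Hence $H^n(X,F;\mathcal L)=0$ for every $n\ge2\operatorname{tsr}A$, every convex set $F$ and every locally constant sheaf $\mathcal L$.*

*Proof.* Let $\operatorname{tsr}A=k<\infty$. Then $\operatorname{bsr}A\le k$, so $d(A)\le2k$.

Let $F$ be convex. By Corollary 2.7(i) and Lemma 1.3(i), each class in $H^{2k-1}(F)$ is induced by a tuple $a\in A^k$ with no common zero on $F$. A small perturbation of $a$ lies in $U_k(A)$ and induces the same class on $F$. Thus
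$$H^{2k-1}(X)\to H^{2k-1}(F)\quad\text{is surjective for every convex }F.\tag{2}$$
It follows that $H^{2k}(X,F)$ embeds in $H^{2k}(X)$. It remains to show that $H^{2k}(X)=0$.

Suppose that $0\ne\alpha\in H^{2k}(X)$, and let $E$ be a minimal convex set with $\alpha|_E\neq0$. The class $\alpha$ vanishes on a neighbourhood of each point. So Lemma 1.5 gives $E=E'\cup V$ with $\alpha|_{V}=0$, and $\alpha|_{E'}=0$ by minimality.

By the Mayer–Vietoris sequence, $\alpha|_E$ is the coboundary of a class in $H^{2k-1}(E'\cap V)$. By (2) this class extends over $V$, so its coboundary is zero. This is a contradiction.

The second assertion follows from Proposition 1.6. □

Recall that the *shape dimension* of $X$ is at most $n$ if every map from $X$ into a CW complex is homotopic to a map into the $n$-skeleton. The passage from local coefficients to shape dimension in the next proof follows Nowak [19].

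**THEOREM 3.4.** *Suppose that $\dim X<\infty$. Then the shape dimension of $X$ is at most $\max(d(A),2)$. In particular it is at most $2\operatorname{bsr}A$, and it is at most $2\operatorname{tsr}A-1$ if $\operatorname{tsr}A\ge2$.*

*Proof.* Let $(S_n)$ be the statement that every map from $X$ into a CW complex factors, up to homotopy, through a finite complex of dimension at most $n$. This holds for $n=\dim X$. By cellular approximation it is enough to show that $(S_n)$ implies $(S_{n-1})$ when $n>\max(d(A),2)$.

Let $\varphi:X\to P$ be a map into a finite complex of dimension at most $n$, and let $Q$ be the $(n-1)$-skeleton of $P$. Since $n\ge3$, the groups $\pi_n(P,Q)$ form a local system $\mathcal L$ of abelian groups on $P$. Let $o\in H^n(P;\mathcal L)$ be the obstruction to deforming the identity of $P$ into $Q$.

By Proposition 1.6 we have $\varphi^*o=0$. By continuity, $\varphi$ factors up to homotopy through a map $\psi:P'\to P$, with $P'$ a finite complex and $\psi^*o=0$. By $(S_n)$ we may assume that $\dim P'\le n$. Then $\psi^*o$ is the only obstruction to deforming $\psi$ into $Q$. So $\varphi$ factors up to homotopy through $Q$. □

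A metrizable compactum of shape dimension $n$ has the shape of a compactum of dimension $n$ (see [16]). So if $X$ is metrizable and finite-dimensional, and $\operatorname{tsr}A\ge2$, then $X$ has the shape of a compactum $Y$ with
$$\operatorname{tsr}C(Y)\le\operatorname{tsr}A .$$
For such algebras, one of the two inequalities asked about by Corach and Suárez therefore holds up to shape.

The next result needs no assumption on $\dim X$. It may be compared with the criteria for projective freeness in [3], which assume that $X$ is approximated by finite-dimensional spaces with vanishing cohomology.

**COROLLARY 3.5.** *Suppose that $\operatorname{bsr}A<\infty$. Let $M$ be a finitely generated projective $A$-module of constant rank $r\ge\lfloor d(A)/2\rfloor+1$. Then $M$ has a direct summand isomorphic to $A$. This applies in particular if $r\ge\operatorname{tsr}A$, or if $r>\operatorname{bsr}A$.*

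*Proof.* The Gelfand transform induces an isomorphism from the monoid of isomorphism classes of finitely generated projective $A$-modules to that of complex vector bundles over $X$ (Novodvorskii, Forster and Taylor; see [22]). So it is enough to find a section of the sphere bundle associated with $M$.

The fibre is $S^{2r-1}$, and $2r-1\ge d(A)$. If $r\ge2$ the fibre is admissible by Proposition 2.6(ii). If $r=1$ it is admissible because $H^2(X,F)=0$ for all convex $F$. Now apply Lemma 1.8 with $F$ empty.

The last sentence follows from Theorems 3.3 and 2.5. □

The condition $r>\operatorname{bsr}A$ cannot be weakened. Over the space of Example 3.2, the sum of the $k$ Hopf bundles has rank $k$ and non-zero top Chern class.

Finally we return to the algebras studied in [10]. For these, the method of Theorem 2.1 of that paper allows us to remove the hypothesis of finite dimension from Theorem 3.4.

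**THEOREM 3.6.** *Let $A$ be a commutative unital Banach algebra with dense invertible group. Then:*

(i) *$H^n(X,F;\mathcal L)=0$ for every $n\ge2$, every convex set $F$ and every locally constant sheaf $\mathcal L$;*

(ii) *every finitely generated projective $A$-module of constant rank is free;*

(iii) *$X$ has shape dimension at most $2$, and every map from $X$ into a simply connected CW complex is null-homotopic.*

*Proof.* Part (i) is Theorem 3.3. Part (ii) follows from Corollary 3.5 by induction on the rank.

For (iii) we first recall an argument from [10]. If $f\in A[t]$ is monic, then $\{c\in A:f(c)\in G(A)\}$ is dense in $A$. Indeed, by induction on the degree, $f'$ takes invertible values on a dense set. At each point of that set $f$ is a local homeomorphism, by the inverse function theorem, and $G(A)$ is dense.

After a linear change of variables, a non-constant complex polynomial $q$ in $N$ variables is a scalar multiple of one which is monic in the last variable. So the open set $\{a\in A^N:q(a)\in G(A)\}$ is dense. By Baire's theorem there is a dense set of $a\in A^N$ such that $q(a)$ is invertible for every non-zero polynomial $q$ over $\mathbb Q(i)$. Call these tuples *generic*.

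Let $\varphi$ be a map from $X$ into a CW complex $P$. As in Lemma 1.3, $\varphi$ is homotopic to $\psi\circ b$, where $b\in A^N$ and $\psi$ is defined on a neighbourhood $U$ of $K_b$. Choose a generic tuple $a$ so close to $b$ that $K_a\subseteq U$ and $\psi\circ a$ is homotopic to $\varphi$.

The rational functions of $a$ over $\mathbb Q(i)$ form a subfield of $A$. Its closure, $B$, is a complex Banach algebra with dense invertible group. A character of $B$ is determined by its value at $a$. This value lies in $K_a$, because spectral radii in $B$ and in $A$ agree. So the maximal ideal space $X_B$ of $B$ embeds in $K_a$. In particular $X_B$ is finite-dimensional, and $\varphi$ factors up to homotopy through the natural map $X\to X_B$.

By Theorem 3.4, applied to $B$, the map $\varphi$ deforms into the $2$-skeleton of $P$. Suppose now that $P$ is simply connected. By (i), applied to $B$, all the obstruction groups $H^n(X_B;\pi_n(P))$ vanish. As $X_B$ is finite-dimensional, every map $X_B\to P$ is null-homotopic, and hence so is $\varphi$. □

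## 4. Open Questions

**1.** If $G(A)$ is dense, must $X$ have shape dimension at most $1$? The circle is then admissible. By Lemma 1.8 the answer would be positive if every connected CW complex were admissible, but our methods do not reach even the wedge of two circles.

**2.** Can the hypothesis $\dim X<\infty$ in Theorem 3.4 be replaced by $\operatorname{bsr}A<\infty$?

**3.** Suppose that $X$ is an $n$-dimensional cube. Must $n\le2\operatorname{tsr}A-1$? This is true when $\operatorname{tsr}A=1$, by [10] and [15]. The corresponding statement for closed manifolds follows from Theorem 3.3.

## References

[1] Andreotti, A. and Narasimhan, R. (1962): 'A Topological Property of Runge Pairs', *Ann. of Math.*, 76, 499–509.

[2] Bredon, G. E. (1997): 'Sheaf Theory', 2nd edition, New York: Springer-Verlag.

[3] Brudnyi, A. and Sasane, A. (2022): 'Projective Freeness and Hermiteness of Complex Function Algebras', arXiv:2208.04901.

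[4] Corach, G. and Larotonda, A. R. (1984): 'Stable Range in Banach Algebras', *J. Pure Appl. Algebra*, 32, 289–300.

[5] Corach, G. and Larotonda, A. R. (1986): 'A Stabilization Theorem for Banach Algebras', *J. Algebra*, 101, 433–449.

[6] Corach, G. and Suárez, F. D. (1985): 'Extension Problems and Stable Rank in Commutative Banach Algebras', *Topology Appl.*, 21, 1–8.

[7] Corach, G. and Suárez, F. D. (1987): 'Dense Morphisms in Commutative Banach Algebras', *Trans. Amer. Math. Soc.*, 304, 537–547.

[8] Corach, G. and Suárez, F. D. (1988): 'Thin Spectra and Stable Range Conditions', *J. Funct. Anal.*, 81, 432–442.

[9] Dales, H. G. and Feinstein, J. F. (2008): 'Banach Function Algebras with Dense Invertible Group', *Proc. Amer. Math. Soc.*, 136, 1295–1304.

[10] Dawson, T. W. and Feinstein, J. F. (2003): 'On the Denseness of the Invertible Group in Banach Algebras', *Proc. Amer. Math. Soc.*, 131, 2831–2839.

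[11] Dranishnikov, A. N. (1988): 'On a Problem of P. S. Aleksandrov', *Mat. Sb.*, 135, 551–557.

[12] Forstnerič, F. (2017): 'Stein Manifolds and Holomorphic Mappings', 2nd edition, Cham: Springer.

[13] Gabriel, P. and Zisman, M. (1967): 'Calculus of Fractions and Homotopy Theory', Berlin: Springer-Verlag.

[14] Gamelin, T. W. (1969): 'Uniform Algebras', Englewood Cliffs: Prentice-Hall.

[15] Izzo, A. J. (2018): 'A Hull that Contains No Discs', arXiv:1807.10963.

[16] Mardešić, S. and Segal, J. (1982): 'Shape Theory', Amsterdam: North-Holland.

[17] Neisendorfer, J. (2010): 'Algebraic Methods in Unstable Homotopy Theory', Cambridge: Cambridge University Press.

[18] Nica, B. (2011): 'Homotopical Stable Ranks for Banach Algebras', *J. Funct. Anal.*, 261, 803–830.

[19] Nowak, S. (1981): 'Algebraic Theory of Fundamental Dimension', *Dissertationes Math.*, 187.

[20] Rieffel, M. A. (1983): 'Dimension and Stable Rank in the $K$-Theory of $C^*$-Algebras', *Proc. Lond. Math. Soc.*, 46, 301–333.

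[21] Suárez, F. D. (1994): 'Čech Cohomology and Covering Dimension for the $H^\infty$ Maximal Ideal Space', *J. Funct. Anal.*, 123, 233–263.

[22] Taylor, J. L. (1976): 'Topological Invariants of the Maximal Ideal Space of a Banach Algebra', *Adv. Math.*, 19, 149–206.

[23] Toda, H. (1956): 'On the Double Suspension $E^2$', *J. Inst. Polytech. Osaka City Univ. Ser. A*, 7, 103–145.

[24] Vaserstein, L. N. (1971): 'Stable Rank of Rings and Dimensionality of Topological Spaces', *Funct. Anal. Appl.*, 5, 102–110.
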